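\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newcommand{\un}{\mathbf{1}}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\sc\Large Exact Simulation of Rare Events\\[0.2cm] by Multilevel Splitting}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Multilevel Splitting uses Markov kernels to sample from a rare event and to estimate its probability $P$. Its exact finite sample theory concerns an idealized setting, in which the kernels are replaced by perfect independent draws. This article shows that such draws can be built from the kernels themselves. On a general state space, given reversible kernels with a known lower bound $\gamma$ on their spectral gaps, we construct an adaptive splitting algorithm whose output has exactly the conditional law, at an expected cost polynomial in $\log(1/P)$ and $1/\gamma$. For the usual truncated kernels the cost is $\gamma^{-1}\log^2(1/P)$ up to a logarithmic factor, and we prove that this order is optimal. We also obtain an unbiased estimator of $P$ whose relative error has an explicit law that does not depend on the model. The main tool is a perfect simulation method for reversible chains, based on excursions that branch.
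\end{abstract}

\section{Introduction}

Let $X$ be a random variable with law $\eta$, let $S$ be a real score function, and let $L^\star$ be so large that $P=\P(S(X)>L^\star)$ is tiny. One would like to draw $X$ conditionally on this event, and to estimate $P$. Rejection sampling does the first task exactly, at cost $1/P$. Multilevel Splitting avoids this cost by passing through the laws $\eta_L$ of $X$ given $S(X)>L$, moving its particles with $\eta_L$-reversible Markov kernels. Subset Simulation \cite{ab}, Adaptive Multilevel Splitting \cite{cdfg} and Nested Sampling \cite{sk} all choose the levels $L$ from the particles.\medskip

The theory of these methods has two branches. In the \emph{idealized setting}, one supposes that independent draws from each $\eta_L$ are available. The law of the estimator can then be computed for a finite number of particles, which gives exact confidence intervals and a cost of order $\log^2(1/P)$ for a fixed relative precision. We refer to Guyader, Hengartner and Matzner-L\o ber \cite{ghm}, Br\'ehier, Leli\`evre and Rousset \cite{blr}, and Chopin and Robert \cite{cr} for this setting. It is generally regarded as unrealistic, see the discussion in \cite{ssdk}.

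The second branch keeps the kernels. C\'erou and Guyader \cite{cg} proved that the adaptive method is consistent and asymptotically normal, with the variance of the fixed-levels method for optimally placed levels; see \cite{cdgr} for diffusions. Error bounds at finite sample size are known for generalized splitting \cite{bl} and for Sequential Monte Carlo samplers \cite{mms,lcv}. In these results the samples have the conditional law only approximately, and the law of the error is not known exactly.\medskip

The message of the present article is that a spectral gap makes the idealized setting attainable. Suppose that the kernels have gaps at least $\gamma$, and write $n=2+\log(1/P)$. Our algorithm is given $\gamma$, but neither $P$ nor any intermediate level. It returns a point with law exactly $\eta_{L^\star}$, after $O(\gamma^{-1}n^3\log n)$ transitions on average. When the kernels are obtained by truncating one reversible kernel, in the manner of \cite{cg}, the cost is $O(\gamma^{-1}n^2\log(n/\gamma))$, and no exact black-box algorithm can improve on the order $\gamma^{-1}n^2$. At $k$ times the cost of a sample, we obtain an unbiased estimator $\hat P$ such that $\hat P/P$ is a rescaled Fisher variable, with variance about $2/k$.\medskip

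The classical methods of perfect simulation need more than a spectral gap. Coupling from the past \cite{pw} requires uniform ergodicity \cite{ft}, and so does the method of Lee, Doucet and \L atuszy\'nski \cite{ldl}, which they apply to Sequential Monte Carlo. Kendall's construction \cite{ke} covers geometrically ergodic chains, but uses explicit drift and minorization conditions and the associated couplings. The regenerative method \cite{agt,fh} first draws an age $t$ with probability proportional to $\P(\tau>t)$, where $\tau$ is the length of an excursion, and then waits for an excursion longer than $t$. This wait has infinite mean when $\tau$ is unbounded. On finite spaces, G\"obel, Liu, Manurangsi and Pappik \cite{glmp} turn rapid mixing into perfect sampling by computing, with small probability, the whole law of the chain. To our knowledge, no exact sampler with polynomial expected cost was known for kernels on a general space that can only be simulated and are only assumed to have a gap.\medskip

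Our starting point is elementary. To extract a stationary point from an excursion, one must bias the excursion by its length. Now let the excursion branch. A binary tree with $V$ vertices has $V+2$ loose ends, and by reversibility it could have been grown from any of them. A tree grown from a loose end is therefore \emph{already} biased by its size. The gap serves to keep the tree finite. A second difficulty is that adaptive levels are occasionally misplaced, whereas exactness tolerates no exceptional event. We solve it by drawing new levels along every edge of the tree.

Several ingredients come from elsewhere. Re-rooting a reversible chain underlies the tests of Besag and Clifford \cite{bc}, and our counting argument is a mass transport in the spirit of extra head rules \cite{hp}. The chain that moves between levels is a form of simulated tempering, close to Diffusive Nested Sampling \cite{bpc}. Its random weights are handled as in pseudo-marginal methods \cite{ar}. The estimator combines an acceptance ratio identity \cite{be} with Huber's Gamma device \cite{hu}. We stress that the algorithm below differs from the one analysed in \cite{cg}, and that its numerical constants are chosen for short proofs and are far too large for practical use.\medskip

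Section \ref{algo} describes the algorithms and Section \ref{results} states the results. Section \ref{disc} discusses the gap assumption. The theorems are proved in Section \ref{proofs}, using two propositions established in Section \ref{technical}.

\section{Exact splitting techniques}\label{algo}

\subsection{Framework and notation}

Let $\eta$ be a probability measure on a standard Borel space $E$, and let $S:E\to\R$ be measurable, with a law under $\eta$ that has no atom. For $L\in[-\infty,\infty)$ we set
$$A_L=\{S>L\},\qquad \Lambda(L)=-\log\eta(A_L),\qquad \eta_L=\eta(\,\cdot\,|A_L),$$
the last when $\eta(A_L)>0$. The function $\Lambda$ is continuous and unknown. We fix $L^\star\in\R$ with $P=\eta(A_{L^\star})>0$, and abbreviate $A_{L^\star}$, $\eta_{L^\star}$ and $\Lambda(L^\star)=\log(1/P)$ to $A_\star$, $\eta_\star$ and $\Lambda^\star$.

For each $L\in[-\infty,L^\star]$ we are given an $\eta_L$-reversible Markov kernel $M_L$ on $A_L$, depending measurably on $L$. We call the kernels \emph{truncated} if, for one $\eta$-reversible kernel $K$,
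\begin{equation}\label{trunc}
M_L(x,dy)=K(x,dy)\un_{A_L}(y)+K(x,E\setminus A_L)\,\delta_x(dy).
\end{equation}

\noindent\textbf{Assumption $[\mathcal G]$.} A number $\gamma\in(0,1]$ is known such that, for all $L\le L^\star$ and $f\in L^2(\eta_L)$,
$$\eta_L\big(f\,(f-M_Lf)\big)\ge\gamma\,\V_{\eta_L}(f).$$

We put $b=\lceil2/\gamma\rceil$ and $R_L=((\mathrm{Id}+M_L)/2)^b$. The operator $R_L$ is self-adjoint and nonnegative on $L^2(\eta_L)$, and
\begin{equation}\label{block}
\|R_L^rf-\eta_L(f)\|_{L^2(\eta_L)}\le e^{-r}\,\|f-\eta_L(f)\|_{L^2(\eta_L)},\qquad r\ge1.
\end{equation}
The \emph{cost} of an algorithm is its number of draws from $\eta$ and of transitions, each with one evaluation of $S$. Real arithmetic and uniform random numbers are taken for granted. We define
$$\Cc(N)=\begin{cases}\gamma^{-1}N^2\log(N/\gamma)&\text{for truncated kernels,}\\ \gamma^{-1}N^3\log N&\text{in general.}\end{cases}$$
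All constants in $O(\cdot)$ are universal. When a procedure may fail, the law of its output is understood as a sub-probability measure.

\subsection{The tree rule}\label{treerule}

Let $Q$ be a sub-Markov kernel. A \emph{trial} from $x$ returns a point with law $Q(x,\cdot)$, and fails with probability $\kappa(x)=1-Q1(x)$. An \emph{entrance} is a procedure that returns a point or fails. The tree rule is the following.
\begin{enumerate}
\item Entrance step: run the entrance. If it fails, stop without output. Otherwise its point is the first particle.
\item Splitting step: every particle makes two independent trials, and every successful trial creates a new particle.
\item Selection step: when no trial is pending, let $V$ be the total number of particles. With probability $V/(V+2)$, output one of them chosen uniformly. Otherwise stop without output.
\end{enumerate}

\subsection{The pilot runs}\label{pilot}

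Fix an integer $N\ge4$, called the \emph{size}, and put $I=200N$ and $\delta=1/(200I)$. A \emph{run} starts from $\ell_0=-\infty$ and records levels $\ell_1<\ell_2<\cdots$. It stops when $N$ levels are recorded, or when it meets a level $\ge L^\star$, which is not recorded. It has two versions.
\begin{itemize}
\item \emph{Truncated kernels.} Let $r$ be the least positive integer such that $11Nbr\,e^{-r/2}\le\delta$. Draw $x_0\sim\eta$. Given $(\ell_j,x_j)$, draw $y\sim R^r_{\ell_j}(x_j,\cdot)$. If $S(y)=S(x_j)$, stop. Otherwise $\ell_{j+1}$ is the smaller of the two scores, and $x_{j+1}$ is the point with the larger one. This is the last particle algorithm of \cite{ghm} with two particles.
\item \emph{General kernels.} Let $B=\lceil2N^2/\delta\rceil$ and $r=\lceil\log(N^2B^3)\rceil$. Given $\ell_1,\dots,\ell_j$, a \emph{climb} draws $x\sim\eta$ and then, for $i=1,\dots,j$, moves $x$ with $R^r_{\ell_{i-1}}$ for as long as $S(x)\le\ell_i$. The level $\ell_{j+1}$ is the smaller final score of two new independent climbs. The run is stopped if it would exceed $B$ moves in total.
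\end{itemize}
Let $J(L)$ be the number of recorded levels strictly below $L$. A \emph{pilot} $w$ consists of $I$ independent runs, with counting functions $J_1,\dots,J_I$. It provides an estimate of $\Lambda$ and a weight,
$$\hL(L)=\frac1{2I}\sum_{i=1}^IJ_i(L)\in[0,N/2],\qquad g_w(x)=e^{\hL(S(x))}\big(1+N\un_{A_\star}(x)\big).$$
On $A_\star$ the weight is constant, and we denote its value by $g_w^\star$. The mean weight $G(x)=\E[g_w(x)]$ is thus constant on $A_\star$ as well.

A pilot \emph{tilted at $x$} is one whose law has density $g_w(x)/G(x)$ with respect to that of an ordinary pilot. Since $g_w(x)$ is a product over runs, it is obtained by accepting each run with probability $\exp\{(J(S(x))-N)/(2I)\}\ge e^{-1/400}$, until $I$ runs are accepted.

\subsection{The level chain}

Given a pilot $w$, let $q=\lfloor\hL(L^\star)\rfloor$. Put $L_0=-\infty$ and $L_{q+1}=L^\star$. For $1\le p\le q$, let $L_p$ be the $(2Ip)$-th smallest of all recorded levels, so that $x\in A_{L_p}$ if and only if $\hL(S(x))\ge p$. Set
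$$a_p=e^p/4\quad(0\le p\le q),\qquad a_{q+1}=Ne^{\hL(L^\star)}.$$
The level chain is the sub-Markov kernel $T_w$ defined by
\begin{equation}\label{Tw}
g_w(x)\,T_w(x,dy)=\sum_{p=0}^{q+1}a_p\un_{A_{L_p}}(x)R_{L_p}(x,dy)+d(x)\,\delta_x(dy),
\end{equation}
where $d=g_w-\sum_pa_p\un_{A_{L_p}}-1/N$. We have $d\ge0$, because $\sum_{0\le p\le t}e^p/4\le e^t/2$ and $1/N\le1/4$. In words, the chain picks a level below its score and moves at that level, or stays put, or is killed. The kernel $T_w$ is self-adjoint and nonnegative on $L^2(g_w\eta)$, and
\begin{equation}\label{flux}
(1-T_w1)\,g_w\eta=\eta/N.
\end{equation}
We set $m=5000N^2$. An \emph{ascent with $w$} draws $x\sim\eta$ and a uniform $j\in\{0,\dots,m-1\}$, and makes $j$ steps of $T_w$ from $x$. It returns the final point, unless the chain is killed.

\subsection{The exact method}\label{method}

Both procedures below make independent attempts with sizes $N=4,8,16,\dots$, each size being used $k_0$ times. The universal integer $k_0$ is fixed in Section \ref{proofs}.\medskip

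\noindent\textbf{The sampler.} An attempt applies the tree rule. The entrance is an ascent with a new ordinary pilot. A trial from $x$ draws a new pilot $w$ tilted at $x$, and makes $m$ steps of $T_w$ from $x$. The sampler returns the first output that lies in $A_\star$.\medskip

\noindent\textbf{The estimator.} Fix an integer $k\ge3$. A pilot $w$ defines two coins. The \emph{up} coin succeeds if an ascent with $w$ returns a point of $A_\star$. The \emph{down} coin calls the sampler afresh, makes $m$ steps of $T_w$ from the point obtained, and succeeds if the chain is killed.

An attempt draws an ordinary pilot and tosses its up coin and, in case of success, its down coin. We keep the first pilot $w$ for which both succeed, together with its $N$ and $m$. Each coin is then tossed anew until it has succeeded $k$ times, and every toss receives an independent standard exponential variable. Let $Y_\uparrow$ and $Y_\downarrow$ be the sums of these variables for the two coins. The estimator is
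$$\hat P=\frac{k-1}{k}\,\frac{m}{Ng_w^\star}\,\frac{Y_\downarrow}{Y_\uparrow}.$$

\section{Exactness and complexity analysis}\label{results}

\subsection{Exact Multilevel Splitting}

Recall that $n=2+\log(1/P)$. The next two theorems are the main results.

\begin{theo}\label{sample}
Under Assumption $[\mathcal G]$, the sampler terminates almost surely, its output has law $\eta_\star$, and its expected cost is $O(\Cc(n))$.
\end{theo}

\begin{theo}\label{estim}
Under Assumption $[\mathcal G]$, the estimator has expected cost $O(k\,\Cc(n))$, and
$$\frac{\hat P}{P}\ \overset{\mathcal D}{=}\ \frac{k-1}{k}\,\frac{\Gamma'}{\Gamma},$$
where $\Gamma$ and $\Gamma'$ are independent Gamma variables with shape $k$ and scale $1$. In particular
$$\E[\hat P]=P\qquad\mbox{and}\qquad\frac{\V(\hat P)}{P^2}=\frac{2k-1}{k(k-2)}.$$
\end{theo}

The ratio $\Gamma'/\Gamma$ has the Fisher law $F(2k,2k)$, whose quantiles give confidence intervals with exact coverage for every $k$. Both theorems rest on the following property of the tree rule.

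\begin{theo}\label{tree}
Let $\mu$ be a finite measure, and let $Q$ be a sub-Markov kernel such that $\mu(dx)Q(x,dy)$ is symmetric and $\|Q\|_{L^2(\mu)}\le\varrho<1/2$. Suppose that the entrance has law $c\,\kappa\mu$ for some $c>0$. Then the output of the tree rule has law $c\mu/3$. Moreover, with $V=0$ when the entrance fails,
$$\E[V]\le\frac{c\,\mu(1)}{1-2\varrho}\le\frac3{1-2\varrho}.$$
\end{theo}

It has a consequence outside rare event simulation. The set $H$ below may be a single state of positive mass.

\begin{cor}\label{atom}
Let $M$ be a $\pi$-reversible Markov kernel with spectral gap at least $\gamma$, and let $H$ be a set with $\pi(H)\ge\beta$, where $\gamma,\beta\in(0,1]$ are known. Then one can draw exactly from $\pi$ using, on average, $O(1/\beta)$ draws from $\pi(\cdot|H)$ and $O(1/(\beta\gamma))$ transitions of $M$ and tests of membership in $H$.
\end{cor}

\subsection{Comparison with the idealized method}

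Theorem \ref{sample} applies with any $L\le L^\star$ in place of $L^\star$. Hence the idealized algorithms can be run as they are defined.

\begin{cor}
Under Assumption $[\mathcal G]$, an algorithm that requests independent draws from $\eta_L$, at adaptively chosen levels $L\le L^\star$, can be implemented with no change in its law, at expected cost $O(\Cc(n))$ per draw.
\end{cor}

For instance, the number of iterations of the last particle algorithm then has exactly the Poisson law found in \cite{ghm}. That algorithm needs about $\log^2(1/P)/\varepsilon^2$ ideal draws to reach a relative standard deviation $\varepsilon$. For truncated kernels, Theorem \ref{estim} reaches the same precision at cost $O(\varepsilon^{-2}n^2\gamma^{-1}\log(n/\gamma))$, as if an ideal draw took only $\gamma^{-1}\log(n/\gamma)$ transitions.

\subsection{Optimality}

Consider truncated kernels. A \emph{black-box algorithm} sees points only through their scores. At each step it draws a new point from $\eta$, or applies $K$ to a point already generated. It finally outputs one of the generated points. It is \emph{exact} on a model $(\eta,S,K,L^\star)$ if it stops almost surely and its output has law $\eta_\star$. Our sampler is of this kind.

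\begin{theo}\label{lower}
There are universal constants $c_0,\gamma_0>0$ with the following property. Let $\lambda\ge4$ and $e^{-\lambda/2}\le\gamma\le\gamma_0$. Suppose that a black-box algorithm is exact on all models with truncated kernels that satisfy $[\mathcal G]$ with this $\gamma$ and have $e^{-\lambda}/2\le P\le2e^{-\lambda}$. Then its expected cost on one of them is at least $c_0\lambda^2/\gamma$.
\end{theo}

Some lower bound on $\gamma$ is needed here, since rejection costs $1/P$. In the stated range, Theorem \ref{sample} is optimal for truncated kernels up to the factor $\log(n/\gamma)$. We do not know whether this factor, or the additional factor $n$ for general kernels, can be removed.

\section{Discussion on Assumption $[\mathcal G]$}\label{disc}

\subsection{The need for prior information}

One cannot hope for a sampler that is always exact, and is fast whenever the kernels happen to mix well.

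\begin{pro}
If a black-box algorithm is exact on every model with $K$ reversible, then its expected cost on every such model is at least $1/(2P)$.
\end{pro}

\noindent\textbf{Proof}\quad Add to $E$ a disjoint component whose scores exceed $L^\star$ and on which $K$ is the identity. Give it mass $P$, and give $E$ the measure $(1-P)\eta$. The output must now lie in the new component with probability at least $1/2$. Until it draws a point there, the algorithm behaves as on the original model. The probability of such a draw is thus at most $P$ times the original expected cost.\fin

\subsection{Examples}

\subsubsection{The Gibbs case}

Let $\nu$ be a probability measure that we can simulate, let $W\ge0$ be a finite energy, and let $\pi_\beta=e^{-\beta W}\nu/Z(\beta)$. Suppose that, for $0\le\beta\le\beta^\star$, we have a $\pi_\beta$-reversible kernel with gap at least $\gamma$. Take $X=(Y,U)$, with $Y\sim\nu$ and $U$ an independent standard exponential variable. Let $S=U/W(Y)$ if $U\le\beta^\star W(Y)$, and $S=\beta^\star+U$ otherwise.

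Given $S>\beta$, the variable $Y$ has law $\pi_\beta$, and $U-\beta W(Y)$ is an independent standard exponential variable. Moving the first and redrawing the second defines a reversible kernel with gap at least $\gamma$. With $L^\star=\beta^\star$ we have $P=Z(\beta^\star)$. Theorems \ref{sample} and \ref{estim} therefore give exact draws from $\pi_{\beta^\star}$ and exact confidence intervals for $Z(\beta^\star)$, with $n=2-\log Z(\beta^\star)$.

\subsubsection{The convex case}

Let $F\subset\R^d$ be a convex body lying between the centered balls of radii $1$ and $D$, and suppose that we can compute its intersections with lines. Let $\eta$ be uniform on the larger ball, let $-S$ be the gauge of $F$, and take $L^\star=-1$. Let $M_L$ be the hit-and-run kernel on the convex set $A_L$.

Lov\'asz and Vempala \cite{lv} proved that hit-and-run has conductance at least $c/(dD)$, with $c$ universal, in any convex body of diameter at most $2D$ that contains a unit ball. By Cheeger's inequality, $[\mathcal G]$ holds with $\gamma$ of order $(dD)^{-2}$. Since $n\le2+d\log D$, we obtain exactly uniform points of $F$ at an expected cost polynomial in $d$ and $D$.

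\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{tree}}

Call \emph{shape} a finite tree in which every vertex carries three cyclically ordered slots. Each edge joins two slots, each slot belongs to at most one edge, and the remaining slots are \emph{free}. A shape with $V$ vertices has $3V$ slots, of which $3V-2(V-1)=V+2$ are free. Isomorphisms are required to preserve the cyclic orders, so an automorphism that fixes one slot is the identity.

For a shape $\sigma$ and a vertex $o$, orient the edges away from $o$, and define a measure on the positions $(x_v)$ of the vertices by
$$W_\sigma(dx)=\mu(dx_o)\prod_{u\to v}Q(x_u,dx_v)\prod_{e\ \mathrm{free}}\kappa(x_e),$$
where $x_e$ is the position of the vertex carrying the slot $e$. By the symmetry of $\mu(dx)Q(x,dy)$, this measure is unchanged when $o$ is replaced by a neighbour. Hence it does not depend on $o$.

The finite genealogies of the tree rule correspond bijectively to the isomorphism classes of pairs $(\sigma,e)$, with $e$ a free slot. Here $e$ stands for the entrance, and at each vertex the two slots following the incoming one stand for the two trials. As the entrance has law $c\kappa\mu$, the positions have law $cW_\sigma$ on the event that the genealogy is $(\sigma,e)$. For bounded $f\ge0$, the integral of $f$ against the output law is therefore
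$$c\sum_{(\sigma,e)}\frac1{V+2}\sum_vW_\sigma(f(x_v))=\frac c3\sum_{(\sigma,e,e')}\frac{W_\sigma(f(x_{e'}))}{V+2}=\frac c3\sum_{(\sigma,e')}W_\sigma(f(x_{e'})).$$
In this formula $e'$ is an arbitrary slot, and the sums run over isomorphism classes. We used that, for lack of automorphisms, each class $(\sigma,e)$ gives $3V$ classes of triples, and each class $(\sigma,e')$ gives $V+2$.

Now the classes $(\sigma,e')$ are the finite genealogies of the process in which the first particle makes three trials and all others make two. The last sum is thus
$$\int\mu(dx)f(x)\,\P_x(\mbox{this process is finite}).$$
The mean size of its generation $j\ge1$, integrated against $\mu$, equals $3\cdot2^{j-1}\mu(Q^j1)\le\frac32(2\varrho)^j\mu(1)$. This is summable, so the process is almost surely finite for $\mu$-almost every $x$, and the output law is $c\mu/3$. In particular $c\mu(1)\le3$. Finally,
$$\E[V]=c\sum_{j\ge0}2^j\mu(\kappa\,Q^j1)\le\frac{c\,\mu(1)}{1-2\varrho}.$$
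\fin

The entrance laws will be supplied by a simple identity. If $T$ is sub-Markov and $\mu(dx)T(x,dy)$ is symmetric, then $1-T^m1=\sum_{j<m}T^j(1-T1)$ gives
\begin{equation}\label{reverse}
(1-T^m1)\,\mu=\sum_{j=0}^{m-1}\big((1-T1)\mu\big)T^j.
\end{equation}

\subsection{Proof of Corollary \ref{atom}}

Let $R=((\mathrm{Id}+M)/2)^b$, let $T$ be its restriction to $H^c$, and let $\mu=\un_{H^c}\pi$. If $f$ vanishes on $H$, then $\pi(f)^2\le(1-\beta)\pi(f^2)$, so that
$$0\le\pi(fRf)\le\pi(f)^2+e^{-1}\V_\pi(f)\le(1-\beta/2)\,\pi(f^2).$$
In this proof we take $m=\lceil3/\beta\rceil$, so that $Q=T^m$ has norm at most $1/4$.

For the entrance, start from $\pi(\cdot|H)$ and apply $R$ a number of times that is uniform in $\{1,\dots,m\}$, failing at any return to $H$. By reversibility and (\ref{reverse}), its law is $c\kappa\mu$ with $c=1/(m\pi(H))$. An attempt outputs a draw from $\pi(\cdot|H)$ with probability $1/(3m+1)$, and applies the tree rule otherwise. By Theorem \ref{tree}, its output has law $\pi/((3m+1)\pi(H))$.

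The entrance uses on average at most $1/\pi(H)$ steps of $R$, by Kac's formula, and the trials use at most $2m\E[V]\le4/\pi(H)$. Repeating until an output appears takes $(3m+1)\pi(H)$ attempts on average, hence at most $5(3m+1)$ steps of $R$ by Wald's identity.\fin

\subsection{Proof of Theorem \ref{sample}}

We call a pilot \emph{good} if
\begin{equation}\label{good}
\hL(L')-\hL(L)\le\Lambda(L')-\Lambda(L)+3/2\qquad\mbox{for all }-\infty\le L\le L'\le L^\star,
\end{equation}
and \emph{accurate} if $\hL(L^\star)\ge\Lambda^\star-2$. The following two results are proved in Section \ref{technical}.

\begin{pro}\label{ppilot}
For every size $N\ge4$:
\begin{enumerate}
\item[$(i)$] $\E[g_w(x)\un_{w\ \mathrm{is\ not\ good}}]\le G(x)/8$ for all $x$.
\item[$(ii)$] If $N\ge4\Lambda^\star$, an ordinary pilot is good and accurate with probability at least $1/2$.
\item[$(iii)$] A pilot, ordinary or tilted at any $x$, has expected cost $O(\Cc(N))$.
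\end{enumerate}
\end{pro}

\begin{pro}\label{phardy}
If $w$ is good, then $\|T_w^m\|_{L^2(g_w\eta)}\le e^{-5}$ and $\eta(g_w)\le20N$.
\end{pro}

Fix a size $N$ and let $\mu=G\eta$. The kernel $Q$ of a trial satisfies
$$\mu(dx)Q(x,dy)=\E\big[\eta(dx)\,g_w(x)\,T_w^m(x,dy)\big],$$
the expectation being over an ordinary pilot. This measure is symmetric. Each $T_w^m$ is a nonnegative contraction of $L^2(g_w\eta)$, so the two propositions give
$$0\le\mu(fQf)\le\E\big[\eta(g_wf^2)\,(e^{-5}+\un_{w\ \mathrm{is\ not\ good}})\big]\le\mu(f^2)/4.$$
Thus $\|Q\|\le1/4$, whatever the value of $P$. By (\ref{reverse}) and (\ref{flux}), an ascent with $w$ has law
\begin{equation}\label{ascent}
\frac1m\sum_{j<m}\eta T_w^j=\frac Nm\,(1-T_w^m1)\,g_w\eta.
\end{equation}
Averaging over $w$ shows that the entrance has law $(N/m)\kappa\mu$. By Theorem \ref{tree}, the output of an attempt has law $NG\eta/(3m)$. Since $G$ is constant on $A_\star$, an output that lies in $A_\star$ has conditional law $\eta_\star$, for every size.

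If $N\ge4\Lambda^\star$, Proposition \ref{ppilot}$(ii)$ shows that an attempt succeeds with probability
$$\frac N{3m}\,\E[g_w^\star]\,P\ge\frac{N^2e^{-2}}{6m}\ge10^{-6}.$$
We fix $k_0$ such that $(1-10^{-6})^{k_0}\le1/32$. The sampler then terminates almost surely, and its output has law $\eta_\star$.

An attempt makes $2\E[V]\le12$ trials on average. The entrance, and each trial given its starting point, have expected cost $O(\Cc(N))$. The first size with $N\ge4\Lambda^\star$ is at most $8n$. From there on, each size is passed with probability at most $1/32$, while $4\,\Cc(N)\le\Cc(2N)\le12\,\Cc(N)$. Summing two geometric series gives the cost $O(\Cc(n))$.\fin

\subsection{Proof of Theorem \ref{estim}}

Let $p_\uparrow$ and $p_\downarrow$ be the success probabilities of the coins of a pilot $w$. Theorem \ref{sample} and (\ref{ascent}) give, for \emph{every} pilot,
\begin{equation}\label{ratio}
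p_\downarrow=\eta_\star(1-T_w^m1),\qquad p_\uparrow=\frac{Ng_w^\star}m\,P\,p_\downarrow.
\end{equation}
Both are positive for the pilot that is kept. Given this pilot, the successes of the two coins form independent Poisson processes with rates $p_\uparrow$ and $p_\downarrow$. So $p_\uparrow Y_\uparrow$ and $p_\downarrow Y_\downarrow$ are independent Gamma variables with shape $k$, and (\ref{ratio}) yields the law of $\hat P/P$. The moments follow from $\E[\Gamma^{-1}]=1/(k-1)$ and $\E[\Gamma^{-2}]=1/((k-1)(k-2))$.

It remains to bound the cost. If $w$ is good and accurate, then $g_w^\star P\ge Ne^{-2}$. The Cauchy--Schwarz inequality in $L^2(g_w\eta)$ and Proposition \ref{phardy} give
$$1-p_\downarrow\le\|T_w^m\|\,\big(\eta(g_w)/(g_w^\star P)\big)^{1/2}\le e^{-4}\sqrt{20}\le1/2.$$
For $N\ge4\Lambda^\star$, an attempt thus succeeds with probability $\E[p_\uparrow p_\downarrow]\ge N^2e^{-2}/(8m)\ge10^{-6}$.

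A pilot is kept with probability $p_\uparrow p_\downarrow$, and then requires on average $k/p_\uparrow$ up tosses and $k/p_\downarrow$ down tosses. An attempt, once reached, therefore accounts on average for at most $k+1$ up tosses and $(k+1)\E[p_\uparrow]$ down tosses. Its contribution to the cost is
$$O(k)\,\big(\Cc(N)+\E[p_\uparrow]\,\Cc(n)\big).$$
The first terms are summed as before. By (\ref{ratio}) we have $p_\uparrow\le e^{N/2}P$, so the sum of $\E[p_\uparrow]$ over the sizes $N\le\Lambda^\star$ is at most $\Lambda^\star\sqrt P=O(1)$. The expected number of attempts with $N>\Lambda^\star$ is also $O(1)$. The total is $O(k\,\Cc(n))$.\fin

\subsection{Proof of Theorem \ref{lower}}

We hide a remote region from which the rare event is $e$ times less likely. An exact algorithm has to notice when one of its initial draws falls there.\medskip

\noindent\emph{The models.} Let $E=\{0,1,\dots\}\times(0,\infty)$, $S(i,s)=s$ and $L^\star=\lambda$. We call $i$ the depth. Put $\psi(s)=\min(1,(2s/\lambda-1)^+)$. For $H\in\{0,1,\dots,\infty\}$, consider the probability density
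$$\pi_H(i,s)=Z_H^{-1}\,2^{-i-1}\exp\big(-s-\un_{i\ge H}\psi(s)\big),\qquad1-e^{-2}\le Z_H\le1.$$
From $z=(i,s)$, the kernel $K_H$ proposes $z'=(i\pm1,s)$ with probability $1/4$ each, or $z'=(i,s+U)$ with probability $1/2$, where $U$ is uniform on $[-1,1]$. It accepts with probability $\frac\theta4\sqrt{\pi_H(z')/\pi_H(z)}$, where $\theta\in(0,1]$ and $\pi_H=0$ outside $E$. This probability is below $2/3$, and $K_H$ is $\pi_H$-reversible.

For $H=\infty$, all truncated kernels are translates of $K_\infty$, which is the average of two one-dimensional chains on a product space. The depth chain has a gap of order $\theta$, by the Poincar\'e inequality for the geometric law. So has the score chain, by the same inequality applied to averages over intervals of length $1/2$. The ratio $\pi_H/\pi_\infty$ is bounded above and below by universal constants, so the variances and Dirichlet forms of all the models are comparable. Hence $[\mathcal G]$ holds with constant $\gamma_0\theta$, for a universal $\gamma_0\in(0,1]$. We take $\theta=\gamma/\gamma_0$. All the models with $H\ge1$ then satisfy the conditions of the theorem.\medskip

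Let $\P_H$ be the law of the algorithm on model $H$, and let $\tau$ be its cost. Call \emph{family $r$} the $r$-th point drawn from the initial law, together with its descendants. Let $\P^{(r)}$ be the law of the algorithm when family $r$ is generated with $(\pi_0,K_0)$ and all other families with $(\pi_\infty,K_\infty)$. Fix an integer $t$. Let $O_r$ be the event that $\tau\le t$ and the output belongs to family $r$, and put $p_r=\P_\infty(O_r)$ and $p_r'=\P^{(r)}(O_r)$.\medskip

\noindent\emph{What exactness requires.} Take $H$ large and $h=H+t+1$. Let $F_r\subset O_r$ be the event that, in addition, the output has depth at least $h$ and all points outside family $r$ have depth at most $H-2$. On $F_r$, all points of family $r$ have depth greater than $H$. So $K_H$ agrees with $K_0$ at these points, and with $K_\infty$ at the others. Moreover $\pi_H\ge Z_0\pi_0$ on $\{i\ge H\}$ and $\pi_H\ge\pi_\infty$ on $\{i<H\}$. Consequently
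$$\P_H(F_r)\ge Z_0\,\P^{(r)}(F_r).$$
Under $K_0$ and $K_\infty$, the law of the next score does not depend on the depth. Given the scores, the depth moves by a kernel that preserves the law $(2^{-i-1})$. Thus under $\P^{(r)}$, given everything the algorithm sees, each depth has this law, and different families are independent. This gives
$$\P^{(r)}(F_r)\ge p_r'\,2^{-h}(1-t2^{1-H}).$$
The events $F_r$ are disjoint, and exactness on model $H$ implies
$$\sum_r\P_H(F_r)\le\pi_H(i\ge h\,|\,s>\lambda)\le\frac{2^{-h}e^{-1}}{1-2^{-H}}.$$
Letting $H\to\infty$, we obtain $\sum_rp_r'\le1/(eZ_0)\le1/2$.\medskip

\noindent\emph{What one call reveals.} Write $\mathrm{KL}$ for relative entropy. Since $\log Z_0\le\pi_\infty(e^{-\psi}-1)$,
$$\mathrm{KL}(\pi_\infty\|\pi_0)=\pi_\infty(\psi)+\log Z_0\le\tfrac12\pi_\infty(\psi^2)\le4e^{-\lambda/2}/\lambda^2\le4\gamma/\lambda^2.$$
The laws $K_\infty(z,\cdot)$ and $K_0(z,\cdot)$ have the same depth moves. Their score moves have mass $O(\theta)$ and density ratio $1+O(1/\lambda)$. Their holding probabilities are at least $1/3$ and differ by $O(\theta/\lambda)$. Their $\chi^2$ divergence, hence their relative entropy, is therefore $O(\gamma/\lambda^2)$.

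By the chain rule, the relative entropy of $\P_\infty$ with respect to $\P^{(r)}$ over the first $t$ calls is at most $C\gamma\lambda^{-2}\E_\infty[\tau_r]$, where $\tau_r$ counts the calls spent on family $r$ and $C$ is universal. Relative entropy dominates the squared Hellinger distance, so
$$\bigg(\sqrt{\sum\nolimits_rp_r}-\sqrt{\sum\nolimits_rp_r'}\bigg)^2\le\sum_r\big(\sqrt{p_r}-\sqrt{p_r'}\big)^2\le C\gamma\lambda^{-2}\,\E_\infty[\tau].$$
As $t\to\infty$, the sum $\sum_rp_r$ tends to $1$, while $\sum_rp_r'\le1/2$. The theorem follows.\fin

\section{Technical results}\label{technical}

\subsection{Coupling a run with a Poisson process}

Let $\tau_1<\tau_2<\cdots$ be a Poisson process of rate $2$ on $(0,\infty)$, and let $\Pi(t)=\#\{j\le N:\tau_j\le t\}$ for $t\in\R$.

\begin{lem}\label{coupling}
A run has expected cost $O(\Cc(N)/N)$. It can be coupled with $\Pi$ so that, with probability at least $1-\delta$,
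\begin{equation}\label{bracket}
\Pi(\Lambda(L)-1/4)\le J(L)\le\Pi(\Lambda(L)+1/4)\qquad\mbox{for all }L\le L^\star.
\end{equation}
\end{lem}

\noindent\textbf{Proof}\quad For (\ref{bracket}) it suffices that the run is not stopped by a tie or by its budget, and that $|\Lambda(\ell_j)-\tau_j|<1/4$ for every level it meets, including a final unrecorded one.

We use the following device. Suppose that a step, started from a prescribed conditional law, has an outcome within $\varepsilon$ of a desired law in total variation. We alter the outcome on an event of probability at most $\varepsilon$, so as to give it that law, and we continue from the altered outcome. The altered run coincides with the true run until the first alteration. We write $\rho=e^{-r}$.\medskip

\noindent\emph{General kernels.} Compare with the ideal run, in which a move by $R_L^r$ is replaced by an independent draw from $\eta_L$. Without a budget, each ideal climb ends with law $\eta_{\ell_j}$. The increments $\xi_j$ of $\Lambda(\ell_j)$ are then independent exponential variables of rate $2$.

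Call \emph{stage} the passage of a climb from one level to the next. There are at most $N^2$ stages, and an ideal stage takes on average $\E[e^{\xi_j}-1]=1$ move. By Markov's inequality, the ideal run exceeds its budget with probability at most $\delta/2$.

Consider a stage from $L$ to $L'$ that starts with law $\eta_L$, given the earlier levels and numbers of moves. Put $Uf=R_L^r(\un_{A_L\setminus A_{L'}}f)$. By reversibility, on the event that the stage takes $k$ moves, its final point has density $\un_{A_{L'}}U^k1$ with respect to $\eta_L$. By (\ref{block}) and telescoping, this density is within $k\rho$ of the ideal one in $L^2(\eta_L)$. Summing over $k\le B$, the stage can be made ideal by an alteration of probability at most $B^2\rho$. Its final point then has law $\eta_{L'}$ independently of $k$, as the next stage requires.

Some alteration occurs with probability at most $N^2B^2\rho\le1/B\le\delta/2$, which proves (\ref{bracket}). The true run makes at most $N^2+1$ moves on average, each of cost at most $rb=O(\gamma^{-1}\log N)$, and at most $2N$ draws from $\eta$.\medskip

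\noindent\emph{Truncated kernels.} The cost is at most $1+Nrb$, with $r=O(\log(N/\gamma))$. Given the exact value of $\ell_j$, the law of $x_j$ could be singular, so we round the levels in the analysis. Put $h=\rho$, and note that $Nh<1/4$. Choose $s_0=-\infty<s_1<\cdots$ with $\Lambda(s_i)=ih$, and call $D_i=\{s_{i-1}<S\le s_i\}$ the $i$-th cell. The rounded run replaces each new level by the upper end of its cell.

Driven by the same proposals, the true and rounded runs have the same points and stop together, unless at some step of the rounded run, at level $s_i$,
\begin{itemize}
\item[(a)] a proposal falls in $D_i$ (this is void for $i=0$), or
\item[(b)] the two points lie in the same cell, or
\item[(c)] the smaller score lies in the same cell as $L^\star$.
\end{itemize}
Consider a step at level $s_i\le L^\star$ started from $x\sim\eta_{s_i}$. The chain is stationary, and $\eta_{s_i}K\le e^{ih}\eta K=e^{ih}\eta$. Hence (a) has probability at most $rb(e^h-1)\le2rbh$.

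For $k\ge1$ let $\alpha_k=\eta_{s_i}(D_{i+k})=e^{-(k-1)h}(1-e^{-h})$. The pair $(x,y)$ is exchangeable. So, on the event that the lower point lies in $D_{i+k}$ and (b) does not occur, the upper point has density
$$2\,\un_{A_{s_{i+k}}}\,R_{s_i}^r\un_{D_{i+k}}$$
with respect to $\eta_{s_i}$. Replacing $R^r_{s_i}\un_{D_{i+k}}$ by $\alpha_k$ turns this law into $2\alpha_ke^{-kh}\eta_{s_{i+k}}$. By (\ref{block}), the $L^1$ error summed over $k$ is at most $2\rho\sum_k\sqrt{\alpha_k}\le6\rho/\sqrt h$.

If $\xi$ is exponential of rate $2$, then $\P(\lceil\xi/h\rceil=k)=2\alpha_ke^{-kh}+\alpha_k^2$, and $\sum_k\alpha_k^2\le h$. An alteration of probability at most $6\rho/\sqrt h+h$ therefore removes (b), makes $k=\lceil\xi/h\rceil$, and gives the new point the conditional law $\eta_{s_{i+k}}$. After this alteration, (c) has probability at most $2h$.

Over $N$ steps, the probability of an alteration or of one of the events (a) and (c) is at most
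$$N\big(6\rho/\sqrt h+3h+2rbh\big)\le11Nbr\,e^{-r/2}\le\delta.$$
Otherwise, with $\tau_j=\xi_1+\dots+\xi_j$, we have $|\Lambda(\ell_j)-\tau_j|\le jh<1/4$.\fin

\subsection{Proof of Proposition \ref{ppilot}}

Point $(iii)$ follows from Lemma \ref{coupling} and Wald's identity, since the tilt accepts each run with probability at least $e^{-1/400}$.

Couple the $I$ runs with independent copies $\Pi_i$ of $\Pi$. All of them satisfy (\ref{bracket}), except with probability at most $I\delta=1/200$. Write
$$\Pi_i(t)=\mathcal M_i(t)+2\min(t^+,\tau_N^i),$$
where $\mathcal M_i$ is a martingale, null for $t\le0$, with $\E[\mathcal M_i(\infty)^2]=N$. The martingale $\mathcal M=(2I)^{-1}\sum_i\mathcal M_i$ has terminal variance $N/(4I)=1/800$. By Doob's inequality, $\sup|\mathcal M|\le1/2$ except with probability at most $1/200$.

Let $\Omega_0$ be the intersection of these two events, so that $\P(\Omega_0)\ge0.99$. On $\Omega_0$, with $t=\Lambda(L)$ and $t'=\Lambda(L')$,
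$$\hL(L')-\hL(L)\le\frac1{2I}\sum_i\big(\Pi_i(t'+1/4)-\Pi_i(t-1/4)\big)\le t'-t+\frac12+1,$$
so the pilot is good. Also on $\Omega_0$,
$$\hL(L^\star)\ge\Lambda^\star-\frac34-\frac1I\sum_i(\Lambda^\star-\tau_N^i)^+.$$
The variable $\tau_N$ has mean $N/2$ and variance $N/4$. If $\Lambda^\star\le N/4$, the inequality $(y-N/4)^+\le y^2/N$, applied to $y=N/2-\tau_N$, gives $\E[(\Lambda^\star-\tau_N)^+]\le1/4$. The last average is then at most $1$ with probability at least $3/4$. This proves $(ii)$.

For $(i)$, fix $x$, and put $L=\min(S(x),L^\star)$ and $t=\Lambda(L)$. By the decomposition above, $\Pi(t)$ has standard deviation at most $2\sqrt N$. By (\ref{bracket}), $\E[(J(L)-\Pi(t))^2]\le2+N^2\delta\le N$. Hence $\V(J(L))\le9N$. The map $j\mapsto e^{j/(2I)}$ is at least $1$ and $(1/I)$-Lipschitz on $[0,N]$. By the independence of the runs,
$$\frac{\E[g_w(x)^2]}{G(x)^2}\le\Big(1+\frac{9N}{I^2}\Big)^I\le e^{9/200}\le1.05.$$
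The Cauchy--Schwarz inequality now gives
$$\E[g_w(x)\un_{w\ \mathrm{is\ not\ good}}]\le G(x)\sqrt{1.05\times0.01}\le G(x)/8.$$
\fin

\subsection{Proof of Proposition \ref{phardy}}

For $0\le p\le q+1$, put $t_p=\Lambda(L_p)$ and $u_p=e^{h_p-t_p}$, where $h_p=p$ for $p\le q$ and $h_{q+1}=\hL(L^\star)$. Then $u_0=1$, $h_{p+1}-h_p\le1$ and $q+1\le N$. For $p\le q$ we have $\hL(L_p)\le h_p\le\hL(L)$ whenever $L>L_p$. Together with (\ref{good}) and the continuity of $\Lambda$, this yields
\begin{equation}\label{mono}
u_j\le e^{3/2}u_i\le5u_i\qquad\mbox{for }0\le i\le j\le q+1.
\end{equation}
Let $f\in L^2(\eta)$, and let $f_p$ and $v_p$ be its mean and variance under $\eta_{L_p}$. By (\ref{Tw}) and (\ref{block}), the Dirichlet form $\mathcal D=\eta(g_wf\,(f-T_wf))$ satisfies
\begin{equation}\label{diri}
\mathcal D\ge\frac{f_0^2}N+\frac18\sum_{p\le q}u_pv_p+\frac N2\,u_{q+1}v_{q+1}.
\end{equation}
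On the other hand, $g_w\le3\sum_{p\le q}e^p\un_{A_{L_p}}+a_{q+1}\un_{A_\star}$, so that
\begin{equation}\label{norm}
\eta(g_wf^2)\le3\sum_{p\le q}u_p(v_p+f_p^2)+Nu_{q+1}(v_{q+1}+f_{q+1}^2).
\end{equation}
Taking $f=1$ and using (\ref{mono}) gives $\eta(g_w)\le20N$.

In general, the variance terms in (\ref{norm}) add up to at most $24\mathcal D$. For the means, the inclusion $A_{L_{i+1}}\subset A_{L_i}$ gives
$$(f_{i+1}-f_i)^2\le\eta_{L_{i+1}}\big((f-f_i)^2\big)\le e^{t_{i+1}-t_i}v_i\le e\,\frac{u_iv_i}{u_{i+1}}.$$
Hence, by (\ref{mono}) and (\ref{diri}), for every $j\le q+1$,
$$u_jf_j^2\le2u_jf_0^2+2j\sum_{i<j}u_j(f_{i+1}-f_i)^2\le10f_0^2+26N\sum_{i\le q}u_iv_i\le208N\mathcal D.$$
Since $3(q+1)+N\le4N$, we conclude that
$$\eta(g_wf^2)\le(24+832N^2)\,\mathcal D\le1000N^2\,\mathcal D.$$
The operator $T_w$ is self-adjoint and nonnegative, so $\|T_w\|\le1-1/(1000N^2)$. With $m=5000N^2$, this gives $\|T_w^m\|\le e^{-5}$.\fin

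\end{document}
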